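\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{tikz-cd}

\title[HP duality with base locus via pushforwards]{Homological projective duality with base locus via chains of pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}^b}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\TA}{\widetilde{\mathcal{A}}}
\newcommand{\TC}{\tilde{\mathcal{C}}}
\newcommand{\tH}{\tilde{\mathcal{H}}}
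\newcommand{\X}{\tilde{X}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclarePairedDelimiter{\ang}{\langle}{\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carocci and Tur\v{c}inovi\'c that blowing up the base locus of a linear system is homologically projectively dual to taking a linear section.

To a complex $F$ on the blowup we attach the chain formed by the pushforwards of its twists $F(-mE)$. One orthogonality criterion in terms of this chain yields both the Lefschetz decomposition of the blowup and its HP dual. Neither Orlov's blowup formula nor mutations are used. The base locus may be singular and the dual may be noncommutative.

Two examples illustrate the hypotheses.
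\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kuznetsov's homological projective duality~\cite{hpd} describes the derived categories of the linear sections of a variety through those of a dual variety. Dual pairs are scarce, so operations that preserve the duality are valuable. Following a suggestion of Calabrese and Thomas~\cite{calabresethomas}, Carocci and Tur\v{c}inovi\'c~\cite{ct} found such an operation: one blows up a linear section on one side and passes to the orthogonal linear section on the other. We give a simpler proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
Let $X\to\PP(V)$ be a smooth projective variety with a Lefschetz decomposition
\[
\D(X)=\ang{\A_0,\A_1(1),\dots,\A_{i-1}(i-1)},
\]
and put $\A_k=0$ for $k\geq i$. Let $L\subset V^*$ be a subspace of dimension $l>i$ whose base locus $X_L$ has the expected dimension. Let $\pi\colon\X=\Bl_{X_L}X\to X$ be the blowup, with exceptional divisor $E$, and set
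\[
\TA_k\coloneqq\ang*{\pi^*\A_k\otimes\OO((l-1)E),\ \D(X_L)_{-l+1}}.
\]
\begin{enumerate}
\item With respect to $\pi^*\OO_X(1)(-E)$ there is a Lefschetz decomposition
\[
\D(\X)=\ang*{\TA_0,\TA_1(1),\dots,\TA_{l-2}(l-2)}.
\]
\item The categorical HP dual of $\X\to\PP(L^*)$ is $\PP(L)$-linearly equivalent to the nontrivial part $\C_L\subset\D(\HH_L)$, where $\HH_L\to\PP(L)$ is the universal divisor of $L$.
\item If $Y\to\PP(V^*)$ is HP dual to $X\to\PP(V)$ and $Y_L$ has the expected dimension, then $Y_L\to\PP(L)$ is HP dual to $\X\to\PP(L^*)$.
\end{enumerate}
\end{thm}

The inequality $l>i$ is a standing assumption of~\cite[Section~3.2]{ct}, and the statement is false without it (Section~\ref{sec:examples}). Smoothness of $X_L$ is also assumed in~\cite{ct}. Jiang and Leung~\cite{jl} removed that assumption by extending Orlov's blowup formula~\cite{orlov} to singular centres and to linear categories, and they treated $l\leq i$ by refining the blowup. Kuznetsov and Perry~\cite{joins} also study linear projections of Lefschetz categories. Only the proof given here is new.

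The idea is as follows. For $F\in\D(\X)$ put $F_m=\pi_*(F(-mE))$. The equation of $E$ gives a chain
\[
F_{l-1}\to F_{l-2}\to\dots\to F_0
\]
with one arrow for each Lefschetz piece. By adjunction, $F$ is right orthogonal to $\TA_k(k)$ exactly when the arrow leaving $F_{l-1-k}$ is invertible and $F_{l-1-k}$ is right orthogonal to $\A_k(k)$. By Beilinson's resolution of the diagonal, an object all of whose arrows are invertible is a twisted pullback of $F_0$. An object orthogonal to every piece therefore vanishes, which is the fullness in~(1). On the universal hyperplane section $\tH$ of $\X$ the piece $\TA_0$ is dropped, and the chain is one arrow shorter. The fibres of $\tH\to\HH_L$ also have one dimension less, so the same reasoning applies. This time the condition left on $F_0$ is the definition of $\C_L$, which gives~(2).

The proof in~\cite{ct} identifies $\tH$ with a second blowup, shows that $\HH_L$ is smooth, applies Orlov's formula to both blowups, and reorders each of the two decompositions by a sequence of mutations. None of these steps is needed here. Our argument is contained in Section~\ref{sec:main}. Section~\ref{sec:prelim} recalls two general lemmas of Kuznetsov on which~\cite{ct} also relies; we include their proofs because our schemes may be singular. We do not revisit the extension in~\cite{ct} to base loci with multiplicity.

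Several ingredients are borrowed. The equivalence in~(2) is given by the same functor as in~\cite{ct}, and our criterion rests on the exact sequence that is used there to compute mutations. Deducing generation on a blowup from an embedding in a projective bundle is a standard device; compare the treatments of the blowup formula in~\cite{thomason,bs}. Describing the HP dual by conditions on pushforwards is also standard, see~\cite{hpd,perry}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Schemes are projective over an algebraically closed field of characteristic zero, and varieties are integral. All functors are derived. We write $\Dqc$ for the quasicoherent derived category and $\D$ for its bounded coherent part. Pushforward along a closed embedding detects both vanishing and membership of $\D$. We use the projection formula, and base change for Tor-independent Cartesian squares~\cite[Theorem~3.10.3]{lipman}.

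A semiorthogonal sequence $\B_1,\dots,\B_r$ of right admissible subcategories generates a right admissible subcategory $\B$, and $\ang{\B^\perp,\B_1,\dots,\B_r}$ is then a semiorthogonal decomposition. On a smooth projective variety, the components of any semiorthogonal decomposition are admissible. For both facts see~\cite[Section~2]{hpd}.

If $g$ is the projectivisation of a vector bundle of rank $n+1$, Beilinson's resolution of the diagonal~\cite{beilinson} expresses any quasicoherent complex $F$ as an iterated extension of the objects $g^*g_*(F(m))\otimes\Omega_g^{n-m}(-m)[n-m]$ with $0\leq m\leq n$. We need the following consequence.

\begin{lem}[Beilinson]\label{lem:beilinson}
Let $\rho\colon\tW\to W$ be the projection from a closed subscheme of such a $\PP^n$-bundle, and let $F\in\Dqc(\tW)$. If $\rho_*(F(m))$ is zero (respectively bounded coherent) for $0\leq m\leq n$, then so is $F$.\qed
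\end{lem}

\subsection{Homological projective duality}
Let $X$ be a variety, not necessarily smooth, and let $V^*\subset H^0(\OO_X(1))$ be a base point free linear system.

\begin{df}
A \emph{Lefschetz decomposition} is a semiorthogonal decomposition $\D(X)=\ang{\A_0,\A_1(1),\dots,\A_{i-1}(i-1)}$ in which $\A_0\supset\dots\supset\A_{i-1}$ are right admissible subcategories.
\end{df}

For $L\subset V^*$ of dimension $l$, the universal divisor $\HH_L\subset X\times\PP(L)$ is a Cartier divisor of bidegree $(1,1)$, flat over $\PP(L)$. Let $q\colon\HH_L\to X$ be the projection, and let $F(0,t)$ denote the twist of $F$ by $\OO_{\PP(L)}(t)$. The subcategory $\A_k(k)\boxtimes\D(\PP(L))$ of $\D(\HH_L)$ is generated by the objects $q^*A(0,t)$ with $A\in\A_k(k)$ and $t\in\mathbb Z$; the values $0\leq t<l$ suffice. We define $\C_L$ as the right orthogonal of these subcategories for $k\geq1$. By adjunction,
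\begin{equation}\label{eq:C}
F\in\C_L\iff q_*(F(0,t))\in\A_k(k)^\perp\quad\text{for all $k\geq1$ and $t\in\mathbb Z$.}
\end{equation}
For $L=V^*$ we write $\HH$ and $\C$.

\begin{lem}[Kuznetsov]\label{lem:trivial}
There is a semiorthogonal decomposition
\[
\D(\HH_L)=\ang*{\C_L,\A_1(1)\boxtimes\D(\PP(L)),\dots,\A_{i-1}(i-1)\boxtimes\D(\PP(L))}.
\]
\end{lem}

\begin{proof}
Take $A\in\A_k(k)$ and $A'\in\A_{k'}(k')$ with $1\leq k'\leq k$. Then $A'(-1)$ lies in $\A_{k'-1}(k'-1)$, so $\RHom(A,A'(-1))=0$. The resolution $\OO(-1,-1)\to\OO$ of $\OO_{\HH_L}$ and the K\"unneth formula give
\[
\RHom(q^*A(0,t),q^*A'(0,t'))=\RHom(A,A')\otimes H^\bullet(\OO_{\PP(L)}(t'-t)).
\]
Hence the functors $q^*(-)(0,t)\colon\A_k(k)\to\D(\HH_L)$, for $k\geq1$ and $0\leq t<l$, are fully faithful with semiorthogonal images. They have right adjoints.
\end{proof}

In view of this lemma, Kuznetsov's definition can be phrased as follows.

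\begin{df}\label{df:hpd}
The \emph{categorical HP dual} of $X\to\PP(V)$ is $\C$. A scheme $Y\to\PP(V^*)$ is \emph{HP dual} to $X\to\PP(V)$ if the Fourier--Mukai functor of some kernel $\K\in\D(Y\times_{\PP(V^*)}\HH)$ is an equivalence $\Phi\colon\D(Y)\to\C$.
\end{df}

Put $X_L=X\times_{\PP(V)}\PP(L^\perp)$ and $Y_L=Y\times_{\PP(V^*)}\PP(L)$. They have the \emph{expected dimension} if their codimensions at every point are $l$ and $\dim V-l$ respectively. The next lemma is a case of faithful base change~\cite{hpd,basechange}. It is used only for part~(3) of Theorem~\ref{thm:main}.

\begin{lem}[Kuznetsov]\label{lem:restrict}
Suppose that $X$ is smooth, $Y$ is HP dual to $X$, and $Y_L$ has the expected dimension. Then the restriction $\K_L$ of $\K$ lies in $\D(Y_L\times_{\PP(L)}\HH_L)$ and induces an equivalence $\Phi_L\colon\D(Y_L)\to\C_L$.
\end{lem}

\begin{proof}
Being a projective bundle over $X$, the variety $\HH$ is smooth. Thus $\Ext^\bullet(\OO_y,\OO_y)=\Ext^\bullet(\Phi\OO_y,\Phi\OO_y)$ is bounded for every closed point $y$, and $Y$ is smooth too. The equations of $\PP(L)$ therefore form a regular sequence on $Y$. By flatness of $\HH\to\PP(V^*)$ they also do so on $\HH$ and on $Y\times_{\PP(V^*)}\HH$. In particular $\K_L$ is bounded.

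Let $u\colon Y_L\to Y$ and $v\colon\HH_L\to\HH$ be the inclusions. On $\Dqc$ the functors $\Phi,\Phi_L$ preserve direct sums, so they have right adjoints $R,R_L$~\cite[Theorem~4.1]{neeman}. We have
\[
v_*\Phi_L\cong\Phi u_*,\qquad \Phi_Lu^*\cong v^*\Phi,\qquad u_*R_L\cong Rv_*.
\]
The first two isomorphisms follow from base change and the projection formula, and the third is adjoint to the second. Since $Y$ and $\HH$ are smooth, $\Phi$ and $R$ preserve $\D$. Hence so do $\Phi_L$ and $R_L$.

For $B\in\D(Y_L)$ let $N$ be the cone of the unit $B\to R_L\Phi_LB$. The unit splits after applying $\Phi_L$, so $\Phi_LR_L\Phi_LB\cong\Phi_LB\oplus\Phi_LN$. Apply $v_*$ and use $u_*R_L\Phi_LB\cong R\Phi u_*B\cong u_*B$ to get
\[
\Phi u_*B\cong\Phi u_*B\oplus\Phi u_*N.
\]
Endomorphism spaces in $\D(\HH)$ are finite-dimensional, so $\Phi u_*N=0$ and $N=0$. Thus $\Phi_L$ is fully faithful.

By~\eqref{eq:C}, $F\in\C_L$ if and only if $v_*F\in\C$, so $\Phi_L$ takes values in $\C_L$. For $F\in\C_L$, the cone $F'$ of $\Phi_LR_LF\to F$ lies in $\C_L$ and is killed by $R_L$. Then $v_*F'$ lies in $\C$ and is killed by $R$, whence $F'=0$.
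\end{proof}

\section{Linear systems with base locus}\label{sec:main}

Let $X$ and $L$ be as in Theorem~\ref{thm:main}. A basis of $L$ is a regular sequence along $X_L$. Therefore $\X\subset X\times\PP(L^*)$ is the zero scheme of the induced regular section of $\OO_X(1)\boxtimes T_{\PP(L^*)}(-1)$, see~\cite[Appendix~A.6]{fulton}. Moreover $E=X_L\times\PP(L^*)$, and $\OO_{\PP(L^*)}(1)$ restricts to $\pi^*\OO_X(1)(-E)$.

Let $\tH\subset\X\times\PP(L)$ be the universal hyperplane section of $\X\to\PP(L^*)$. The equation of $\HH_L$ pulls back to the product of the equations of $\tH$ and $E\times\PP(L)$. We obtain commutative squares
\[
\begin{tikzcd}
E\ar[r,hook,"j"]\ar[d,"p"']&\X\ar[d,"\pi"]&\tH\ar[l,"\tq"']\ar[d,"\tpi"]\\
X_L\ar[r,hook,"\iota"]&X&\HH_L\ar[l,"q"']
\end{tikzcd}
\]
and we write $\OO(E)$ also for the pullback of this line bundle to $\tH$. As in~\cite{ct}, $\D(X_L)_{-m}$ denotes the image of the functor
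\[
J_m\colon\D(X_L)\to\D(\X),\qquad J_mB=j_*p^*B\otimes\OO(mE).
\]

\subsection{Chains of pushforwards}
The maps $\pi$ and $\tpi$ can be treated together. Consider a morphism $\rho\colon\tW\to W$, a line bundle $\OO(E)$ on $\tW$ with a section $e$, and an integer $n\geq0$, subject to two conditions.
\begin{itemize}
\item[(a)] For $0\leq m\leq n$, the map $\OO_W\to\rho_*\OO(mE)$ given by $e^m$ is an isomorphism.
\item[(b)] $\tW$ is closed in the projectivisation of a vector bundle of rank $n+1$ on $W$, and $\OO(E)$ is the restriction of the tautological bundle $\OO(-1)$.
\end{itemize}

\begin{lem}\label{lem:ab}
These conditions hold for $\pi$ with $n=l-1$, and for $\tpi$ with $n=l-2$.
\end{lem}

\begin{proof}
For (b), embed $\X$ in $X\times\PP(L^*)=\PP_X(L^*\otimes\OO_X(1))$, and embed $\tH$ in the $\PP^{l-2}$-bundle $\{(x,s,\xi)\in\HH_L\times\PP(L^*)\mid\xi(s)=0\}$.

The Koszul resolution of $\OO_{\X}$ has terms $\OO_X(-r)\boxtimes\Omega^r_{\PP(L^*)}(r)$, and $\Omega^r(r)$ is acyclic for $r\geq1$. So $\pi_*\OO_{\X}=\OO_X$. For $1\leq m\leq l-1$, the cokernel $\OO_E(mE)$ of $\OO((m-1)E)\to\OO(mE)$ has degree $-m$ on the fibres $\PP^{l-1}$ of $p$, so
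\begin{equation}\label{eq:vanish}
p_*\OO_E(mE)=0.
\end{equation}
This gives (a) for $\pi$. Now let $0\leq m\leq l-2$ and push the sequence
\[
0\to\pi^*\OO_X(-1)((m+1)E)\boxtimes\OO(-1)\to\OO(mE)\boxtimes\OO\to\OO_{\tH}(mE)\to0
\]
forward to $X\times\PP(L)$. By (a) for $\pi$, the first map becomes the equation $\OO(-1,-1)\to\OO$ of $\HH_L$. This gives (a) for $\tpi$.
\end{proof}

\begin{df}
For $F\in\Dqc(\tW)$ put $F_m=\rho_*(F(-mE))$. The \emph{chain} of $F$ is the sequence $F_n\to\dots\to F_0$ of maps induced by $e$. It is \emph{constant} if all these maps are isomorphisms.
\end{df}

\begin{prop}\label{prop:chain}
Assume \textup{(a)} and \textup{(b)}. Then $\Psi G=\rho^*G\otimes\OO(nE)$ defines an equivalence from $\D(W)$ to the full subcategory of objects of $\D(\tW)$ with constant chain. Its inverse is $F\mapsto F_n\cong F_0$.
\end{prop}

\begin{proof}
On $\Dqc$ the functor $\Psi$ is left adjoint to $F\mapsto F_n$. By (a) and the projection formula, the unit $G\to(\Psi G)_n$ is invertible and the chain of $\Psi G$ is constant. Hence $\Psi$ is fully faithful, and it preserves $\D$ by (b) and Lemma~\ref{lem:beilinson}.

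Suppose that $F\in\D(\tW)$ has constant chain. The counit $\Psi(F_n)\to F$ induces an isomorphism on the $n$-th terms of the two chains. Both chains are constant, so it induces an isomorphism on all terms. Its cone vanishes by Lemma~\ref{lem:beilinson}.
\end{proof}

\subsection{The Lefschetz decomposition}
For $0\leq k\leq l-2$, twisting $\TA_k$ by $\pi^*\OO_X(k)(-kE)$ gives
\[
\TA_k(k)=\ang*{\pi^*(\A_k(k))\otimes\OO(mE),\ \D(X_L)_{-m}},\qquad m=l-1-k.
\]
For the moment the brackets only denote the triangulated subcategory generated.

\begin{lem}\label{lem:criterion}
Let $m=l-1-k$ and $F\in\D(\X)$. Then $F$ is right orthogonal
\begin{itemize}
\item to $\pi^*(\A_k(k))\otimes\OO(mE)$ if and only if $F_m\in\A_k(k)^\perp$;
\item to $\D(X_L)_{-m}$ if and only if $F_m\to F_{m-1}$ is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion is adjunction. The right adjoint of $J_m$ is $J_m^!F=p_*j^!(F(-mE))$. As $E$ is a Cartier divisor, $j^!$ preserves $\D$ and its counit fits into a triangle $j_*j^!G\to G\to G(E)$. Taking $G=F(-mE)$ and applying $\pi_*$ gives a triangle
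\begin{equation}\label{eq:triangle}
\iota_*J_m^!F\to F_m\to F_{m-1},
\end{equation}
which proves the second assertion.
\end{proof}

\begin{prop}\label{prop:lefschetz}
The categories $\TA_0\supset\dots\supset\TA_{l-2}$ form a Lefschetz decomposition of $\D(\X)$.
\end{prop}

\begin{proof}
Let $1\leq m\leq l-1$, $A\in\D(X)$ and $B\in\D(X_L)$. By (a) and~\eqref{eq:vanish}, the segment $F_m\to\dots\to F_0$ of the chain is
\begin{align*}
A\xrightarrow{\ \sim\ }A\xrightarrow{\ \sim\ }\cdots\xrightarrow{\ \sim\ }A&\qquad\text{for }F=\pi^*A\otimes\OO(mE),\\
\iota_*B\longrightarrow0\longrightarrow\cdots\longrightarrow0&\qquad\text{for }F=J_mB.
\end{align*}
Take $m=l-1-k$ and $A\in\A_k(k)$. By Lemma~\ref{lem:criterion}, the first object is right orthogonal to $\D(X_L)_{-m}$, and both objects are right orthogonal to $\TA_{k'}(k')$ for all $k'>k$. This proves semiorthogonality.

The first row also shows that $\pi^*(-)\otimes\OO(mE)$ is fully faithful. By the second row and~\eqref{eq:triangle}, the map $\iota_*J_m^!J_mB\to\iota_*B$ is invertible. By the triangle identity for $(j_*,j^!)$, it is a left inverse of $\iota_*$ applied to the unit $B\to J_m^!J_mB$. So $J_m$ is fully faithful too. Both functors have right adjoints, hence every $\TA_k(k)$ is right admissible.

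Finally let $F$ be right orthogonal to every $\TA_k(k)$. By Lemma~\ref{lem:criterion}, its chain is constant and $F_0$ is right orthogonal to $\A_0,\dots,\A_{l-2}(l-2)$. These generate $\D(X)$ because $l>i$. Thus $F_0=0$, and $F=0$ by Proposition~\ref{prop:chain}.
\end{proof}

\begin{rem}
For the stupid Lefschetz decomposition $\A_0=\D(X)$, the proposition is Orlov's formula for $\X$. That formula is thus a special case of the argument.
\end{rem}

\subsection{The homological projective dual}
Let $\TC\subset\D(\tH)$ be the categorical HP dual of $\X\to\PP(L^*)$ for this Lefschetz decomposition.

\begin{thm}\label{thm:categorical}
The $\PP(L)$-linear functor $\Psi=\tpi^*(-)\otimes\OO((l-2)E)$ is an equivalence $\C_L\to\TC$, with inverse $\tpi_*$.
\end{thm}

\begin{proof}
Let $F\in\D(\tH)$. Since $\pi\tq=q\tpi$, the projection formula gives
\[
\bigl(\tq_*(F(0,t))\bigr)_m\cong q_*(F_m(0,t)),
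\]
compatibly with the maps in the chains. By~\eqref{eq:C} for $\X$ and Lemma~\ref{lem:criterion}, $F$ lies in $\TC$ if and only if, for all $t\in\mathbb Z$ and $1\leq k\leq l-2$, with $m=l-1-k$,
\begin{itemize}
\item[(i)] $q_*(F_m(0,t))\to q_*(F_{m-1}(0,t))$ is an isomorphism, and
\item[(ii)] $q_*(F_m(0,t))\in\A_k(k)^\perp$.
\end{itemize}
By Lemma~\ref{lem:beilinson} for $q$, the conditions (i) say that the chain $F_{l-2}\to\dots\to F_0$ is constant. Given this, the conditions (ii) say that $F_0\in\C_L$, by~\eqref{eq:C} for $X$. Now apply Proposition~\ref{prop:chain} to $\tpi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Proposition~\ref{prop:lefschetz} and Theorem~\ref{thm:categorical}. In the situation of (3), Lemma~\ref{lem:restrict} gives an equivalence $\Psi\Phi_L\colon\D(Y_L)\to\TC$, and it remains to exhibit its kernel. Since $\tH$ and $\HH_L$ are flat over $\PP(L)$, the map
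\[
\sigma=\id\times\tpi\colon Y_L\times_{\PP(L)}\tH\to Y_L\times_{\PP(L)}\HH_L
\]
is a Tor-independent base change of $\tpi$. By base change and the projection formula, $\Psi\Phi_L$ has kernel $\sigma^*\K_L\otimes\OO((l-2)E)$. The map $\sigma$ inherits (a) and (b) from $\tpi$, so this kernel lies in $\D(Y_L\times_{\PP(L)}\tH)$ by Proposition~\ref{prop:chain}.
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{First example}
The hypothesis $l>i$ cannot be dropped. Let $X=\PP^1\times\PP^1\subset\PP^3$ with $\A_0=\A_1=\ang{\OO,\OO(1,0)}$. Its HP dual is the dual quadric~\cite[Section~8]{hpd}. For a general pencil $L$ we have $l=i=2$, and each of $X_L$ and $Y_L$ consists of two reduced points. Part (1) of Theorem~\ref{thm:main} would read $\D(\X)=\TA_0$, but these categories have Grothendieck groups of ranks $6$ and $4$.

\subsection{Second example}
The base locus may be nonreduced. Let $X=\PP^3$ with the line bundle $\OO_{\PP^3}(2)$ and $\A_0=\A_1=\ang{\OO_{\PP^3},\OO_{\PP^3}(1)}$. Let $L$ be spanned by $x_1^2,x_2^2,x_3^2$. Then $X_L$ is a point of length $8$, and $\HH_L\to\PP(L)$ is a flat family of quadric surfaces. By~\cite[Theorem~4.2]{quadrics}, the right orthogonal to two consecutive twists of $\D(\PP(L))$ in such a family is $\D(\PP(L),\mathcal{C}\ell_0)$, where $\mathcal{C}\ell_0$ is the sheaf of even Clifford algebras. Theorem~\ref{thm:categorical} therefore shows that the blowup of $\PP^3$ in the ideal $(x_1^2,x_2^2,x_3^2)$ has categorical HP dual $\D(\PP^2,\mathcal{C}\ell_0)$.

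\begin{thebibliography}{Kuz11}

\bibitem[Bei78]{beilinson}
A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BS20]{bs}
D.~Bergh and O.~M. Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. \textbf{360} (2020), arXiv:1712.06845.

\bibitem[CaT16]{calabresethomas}
J.~Calabrese and R.~P. Thomas, \emph{Derived equivalent Calabi--Yau threefolds from cubic fourfolds}, Math. Ann. \textbf{365} (2016), 155--172.

\bibitem[CT15]{ct}
F.~Carocci and Z.~Tur\v{c}inovi\'c, \emph{Homological projective duality for linear systems with base locus}, arXiv:1511.09398.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[JL18]{jl}
Q.~Jiang and N.~C. Leung, \emph{Blowing up linear categories, refinements, and homological projective duality with base locus}, arXiv:1811.05132.

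\bibitem[Kuz07]{hpd}
A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES \textbf{105} (2007), 157--220.

\bibitem[Kuz08]{quadrics}
A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem[Kuz11]{basechange}
A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011), 852--876.

\bibitem[KP21]{joins}
A.~Kuznetsov and A.~Perry, \emph{Categorical joins}, J. Amer. Math. Soc. \textbf{34} (2021), arXiv:1804.00144.

\bibitem[Lip09]{lipman}
J.~Lipman, \emph{Notes on derived functors and Grothendieck duality}, Lecture Notes in Math. \textbf{1960}, Springer, 2009, 1--259.

\bibitem[Nee96]{neeman}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

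\bibitem[Orl92]{orlov}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Per19]{perry}
A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. \textbf{350} (2019), arXiv:1804.00132.

\bibitem[Tho93]{thomason}
R.~W. Thomason, \emph{Les $K$-groupes d'un sch\'ema \'eclat\'e et une formule d'intersection exc\'edentaire}, Invent. Math. \textbf{112} (1993), 195--215.

\end{thebibliography}

\end{document}
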